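\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, textheight=660pt, textwidth=445pt]{geometry}

\title{On strongly dependent locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem*{Claim1}{Claim 1}
\newtheorem*{Claim2}{Claim 2}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\dashv$}}
  {\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\sq}{\subseteq}
\newcommand{\hU}{\widehat U}
\newcommand{\tU}{\widetilde U}
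\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\maketitle

\begin{abstract}
Johnson and Yao found that dp-rank can take the place of connectedness in
the Peterzil--Steinhorn theorem. We prove that it can also take the place
of connectedness in the Gleason--Yamabe theorem.

Let $G$ be a compactly generated, totally disconnected, locally compact
group which is definable, together with one compact neighborhood of the
identity, in a strongly dependent structure. Then, modulo a compact normal
subgroup, $G$ is locally a finite product of $p$-adic Lie groups. If $G$ is
topologically simple and not discrete, it is a simple algebraic group over
a $p$-adic field. The proof applies to arbitrary definable commensurated
subgroups. It assumes no ambient field, and instead constructs one.
\end{abstract}

\section{Introduction}

In \cite{PS}, Peterzil and Steinhorn show that an o-minimal group which is
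not definably compact has a non-compact definable subgroup of dimension
one. Johnson and Yao proved the corresponding statement over $p$-adically
closed fields, for nearly abelian groups in \cite{JY1} and for all groups
in \cite{JY2}. This has since led to decomposition theorems for $p$-adic
definable groups \cite{PYZ}. The o-minimal proof uses the connectedness of
a curve. The main idea of \cite{JY1} is that finite dp-rank is an adequate
substitute, because a definable set with very large gaps produces infinite
dp-rank.

All of this work starts from a field, which makes every definable group a
manifold \cite{Pillay}. One may ask whether the field is needed, or whether
the $p$-adic Lie structure is itself a consequence of dp-rank. The model
for such a statement is the solution of Hilbert's fifth problem by Gleason
and Yamabe: a connected locally compact group is a Lie group modulo a
compact normal subgroup \cite{MZ}. Nothing similar holds for totally
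disconnected groups in general, as one sees from automorphism groups of
trees and the other simple groups discussed in \cite{CRW}. We show that
finite dp-rank restores the theorem. In fact the weaker condition of
\emph{strong dependence} (Definition~\ref{d-strong}) is enough.

\begin{Def}\label{d-pi}
Let $\pi$ be a finite set of primes. A topological group is a
\emph{$\pi$-adic Lie group} if it has an open subgroup isomorphic to
$\prod_{p\in\pi}P_p$, where each $P_p$ is an infinite pro-$p$ group and a
Lie group over $\Q_p$. The case $\pi=\emptyset$ gives the discrete groups.
\end{Def}

The main results are the following.

\begin{Thm}\label{first-main}
Let $G$ be a compactly generated, totally disconnected, locally compact
group. Suppose that the group $G$ and some compact neighborhood of $1$ are
definable in a strongly dependent structure. Then there are a compact
normal subgroup $K$ and a finite set of primes $\pi$ such that $G/K$ is a
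$\pi$-adic Lie group.
\end{Thm}

The subgroup $K$ cannot be omitted, since the compact group $\F_p^{\N}$ is
strongly minimal. The group $\SL_2(\Q_2)\times\SL_2(\Q_3)$ shows that
several primes can occur. For simple groups we get a complete
classification, in the spirit of the Cherlin--Zilber conjecture.

\begin{Thm}\label{second-main}
Let $G$ be a non-discrete, compactly generated, topologically simple,
locally compact group. The following are equivalent:
\begin{enumerate}
\item $(G,\cdot,X)$ is strongly dependent for some compact neighborhood $X$
  of $1$.
\item $(G,\cdot,X)$ has finite dp-rank for some compact neighborhood $X$ of
  $1$.
\item Either $G$ is a connected simple real Lie group with trivial center,
  or $G\cong\mathbf G(F)/Z(\mathbf G(F))$, where $F$ is a finite extension
  of some $\Q_p$ and $\mathbf G$ is an absolutely simple, simply connected,
  isotropic algebraic group over $F$.
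\end{enumerate}
\end{Thm}

Both theorems come from a statement that involves no topology. An element
$s$ \emph{commensurates} a subgroup $U$ if $U\cap sUs^{-1}$ has finite index
in $U$ and in $sUs^{-1}$. For example, $\SL_n(F)$ commensurates
$\SL_n(\mathcal O_F)$ for any $p$-adically closed field $F$.

\begin{Thm}\label{third-main}
Let $G$ be a group definable in a strongly dependent structure $M$, and let
$U$ be a definable subgroup. Let $H\le G$ be generated by $U$ and finitely
many elements commensurating $U$. Let $\hU$ be the completion of $U$ with
respect to the finite intersections of the subgroups $U\cap hUh^{-1}$, for
$h\in H$.
\begin{enumerate}
\item $\hU$ is a $\pi$-adic Lie group for some finite set of primes $\pi$.
\item For each $p\in\pi$, a finite extension of the field $\Q_p$ is
  interpretable in the Shelah expansion of an ultrapower of $M$.
\end{enumerate}
\end{Thm}

Here $\pi$ is empty exactly when some finite index subgroup of $U$ is normal
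in $H$. So in a strongly dependent structure, any other instance of
commensuration comes from a $p$-adic field. We also obtain a weak form of
the Peterzil--Steinhorn theorem, in a setting with no manifold structure
given in advance.

\begin{Cor}\label{ps-main}
In Theorem~\ref{first-main}, either $G$ has a compact open normal subgroup,
or $G$ has a closed definable abelian subgroup which is not compact.
\end{Cor}

The closest earlier result is due to Macpherson and Tent \cite{MT}. They
prove that a profinite group is virtually a finite product of $p$-adic
analytic groups if \emph{all} of its open subgroups are uniformly definable
in an NIP structure. Given only a definable basis of open subgroups, they
obtain an open prosoluble subgroup. Theorem~\ref{first-main} asks for a
single definable neighborhood. Algebraicity theorems for simple groups are
known in o-minimal structures \cite{PPS} and in various valued fields
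\cite{GHM}. There the geometry of the ambient structure is available from
the start.

The proof runs as follows. The Baldwin--Saxl theorem gives a filtration of
$U$ with steps of bounded size. At a nonstandard depth this filtration
defines an abelian ``tangent group,'' on which $H$ acts. (Tangent spaces are
built in a similar spirit in Hirschfeld's treatment of Hilbert's fifth
problem \cite{Hirschfeld}.) The main difficulty is to show that the tangent
group does not look like $\F_p((t))$. This is done in
Section~\ref{sec:gaps}, in three steps:
\begin{enumerate}
\item The Frobenius identity shows that the relevant group of automorphisms
  has bounded exponent, up to errors of small rank. The idea is suggested by
  the proof that strongly dependent fields are perfect \cite{CKS}.
\item Zelmanov's solution of the restricted Burnside problem then yields
  many fixed vectors.
\item The orbits of these vectors have large gaps, which gives a
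  contradiction.
\end{enumerate}
The first and last steps use a variant of the bad gap configuration of
\cite[Section~4]{JY1}.

\subsection{Notation and conventions}

``Definable'' means definable with parameters, possibly in imaginary sorts.
A family of sets is \emph{uniformly definable} if all its members are
defined by instances of one formula. The set of parameters that occur need
not be definable. We refer to \cite{Simon} for NIP and dp-rank.

Topological groups are Hausdorff. We write $C_G(g)$, $N_G(U)$ and $Z(G)$ for
centralizers, normalizers and centers. If $\Sigma$ is a subset of a group,
$\Sigma^n$ is the set of products of $n$ elements of $\Sigma$. Given a
descending chain of subgroups $(U_n)$, an element $x$ has \emph{level}
$\ell(x)=n$ if $x\in U_n\setminus U_{n+1}$, and level $\infty$ if it lies in
every $U_n$.

\subsection{Outline}

Section~\ref{sec:review} collects the facts we need about strong dependence.
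In Section~\ref{sec:comm} we construct the filtration and the tangent group,
using only NIP. In Section~\ref{sec:gaps} we exclude tangent groups of
exponent $p$. In Section~\ref{sec:lie} we obtain the Lie structure and the
field, and in Section~\ref{sec:main} we deduce the main theorems.

\section{Review of strong dependence}\label{sec:review}

\begin{Def}[\cite{Shelah}]\label{d-strong}
An \emph{ict-pattern of infinite depth} consists of formulas
$\phi_i(x;z_i)$ and parameters $b_{ij}$, for $i,j\in\N$, such that for every
$\eta:\N\to\N$ the set
\[
\{\phi_i(x;b_{ij}) : j=\eta(i)\}\cup\{\neg\phi_i(x;b_{ij}) : j\ne\eta(i)\}
\]
is consistent. A structure is \emph{strongly dependent} if no elementary
extension contains such a pattern.
\end{Def}

Finite dp-rank implies strong dependence, which implies NIP. Strong
dependence passes to interpretable structures.

\begin{Fact}[Baldwin--Saxl \cite{BS}]\label{bs}
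Let $\mathcal H$ be a uniformly definable family of subgroups of a definable
group in an NIP structure. There is $k$ such that every finite intersection
of members of $\mathcal H$ is already the intersection of at most $k$ of
them.
\end{Fact}

We call $k$ a \emph{Baldwin--Saxl bound} for $\mathcal H$. If every member
of $\mathcal H$ has index at most $n$, then $\bigcap\mathcal H$ is a finite
subintersection and has index at most $n^k$.

The \emph{Shelah expansion} $M^{Sh}$ is obtained from $M$ by adding a
predicate for each externally definable set, that is, for the trace on $M$
of each set definable in an elementary extension.

\begin{Fact}\label{shelah}
If $M$ is strongly dependent, then so is $M^{Sh}$.
\end{Fact}

Indeed, $M^{Sh}$ eliminates quantifiers \cite[Proposition~3.23]{Simon}. So
the finite parts of an ict-pattern for $M^{Sh}$ are finite parts of an
ict-pattern in an elementary extension of $M$, and compactness applies.

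\begin{Rmk}\label{chain}
The union $Y$ of a chain of sets $\phi(M;b)$ is externally definable,
because
\[
\{\phi(a;z):a\in Y\}\cup\{\neg\phi(a;z):a\notin Y\}
\]
is finitely satisfiable. By taking complements, the intersection of the
chain is externally definable too. Subgroups are constructed in this way in
\cite[Section~4]{JY1}.
\end{Rmk}

\section{Commensurated subgroups}\label{sec:comm}

Let $M,G,U,H$ be as in Theorem~\ref{third-main}. In this section it is
enough that $M$ be NIP. Choose a finite set $S=S^{-1}\ni1$ of elements
commensurating $U$, with $H=\langle U,S\rangle$, and put $\Sigma=USU$. Then
$\Sigma=\Sigma^{-1}$ is a union of finitely many left cosets of $U$, say $d$
of them, and $H=\bigcup_n\Sigma^n$.

\subsection{The filtration}

Let $U_0=U$, and for $n\ge1$ let
\[
U_n=\bigcap_{g\in\Sigma^n}gUg^{-1}.
\]
This is the pointwise stabilizer of a ball of radius $n$ in the usual coset
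graph on $H/U$. It is a normal subgroup of finite index in $U$, and
$\hU=\varprojlim U/U_n$. We have
\begin{equation}\label{eq-rec}
U_{n+1}=\bigcap_{s\in\Sigma}sU_ns^{-1}\sq U_n.
\end{equation}

\begin{Rmk}\label{push}
By (\ref{eq-rec}), conjugation by an element of $\Sigma$ maps $U_{n+1}$ into
$U_n$. If $x$ has level $n+1$, then some conjugate $sxs^{-1}$ with
$s\in\Sigma$ lies outside $U_{n+1}$, and so has level $n$. By induction, if
$\ell(x)=n<\infty$ and $1\le r\le n$, there is $g\in\Sigma^r$ with
$\ell(gxg^{-1})=n-r$.
\end{Rmk}

\begin{Lemma}\label{filtration}~
\begin{enumerate}
\item The groups $U_n$ are uniformly definable.
\item There is $c\in\N$ such that $|U_n:U_{n+1}|\le c$ for all $n$.
\item For every $m$ there is $\nu(m)$ such that
  $[U_{\nu(m)},U_n]\sq U_{n+m}$ for all $n$.
\item Every prime dividing $|U_{n+1}:U_{n+2}|$ divides $|U_n:U_{n+1}|$.
\end{enumerate}
\end{Lemma}

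\begin{proof}
Let $k$ be a Baldwin--Saxl bound for the conjugates of $U$. Then
$U_{n+1}=\bigcap_{i=1}^k g_iUg_i^{-1}$ for some $g_i\in\Sigma^{n+1}$, which
gives (1). Write $g_i=h_is_i$ with $h_i\in\Sigma^n$ and $s_i\in\Sigma$
(taking $h_i=1$ if $n=0$). The group $U_n$ is contained in $h_iUh_i^{-1}$,
and
\[
|h_iUh_i^{-1}:h_iUh_i^{-1}\cap g_iUg_i^{-1}|=|U:U\cap s_iUs_i^{-1}|\le d.
\]
So (2) holds with $c=d^k$.

For (3), let $C_n$ be the kernel of the conjugation action of $U$ on
$U_n/U_{n+m}$. The $C_n$ are uniformly definable and have index at most
$(c^m)!$. Hence $\bigcap_nC_n$ is a finite subintersection. As
$C_n\supseteq U_{n+m}$, it contains some $U_{\nu(m)}$.

For (4), the map $x\mapsto(s^{-1}xs)_{s\in\Sigma}$ embeds $U_{n+1}/U_{n+2}$
in a direct power of $U_n/U_{n+1}$, by (\ref{eq-rec}).
\end{proof}

\subsection{The tangent group}

\begin{Def}\label{d-tangent}
A \emph{tangent module} in a structure is a definable abelian group $(T,+)$,
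with a definable action of a definable group $E$ by automorphisms, together
with the following data.
\begin{enumerate}
\item[(T1)] A uniformly definable descending chain of subgroups
  $(T_i)_{i\in\Z}$, with union $T$ and intersection $0$, such that
  $|T_i:T_{i+1}|\le c$ for some constant $c\in\N$.
\item[(T2)] A subset $\Sigma\sq E$ with $1\in\Sigma=\Sigma^{-1}$, such that
  $T_{i+1}=\bigcap_{s\in\Sigma}sT_i$ for all $i$.
\item[(T3)] A definable subgroup $D\le E$ which preserves every $T_i$.
\item[(T4)] Uniformly definable sets $X_r\sq E$, for $r\ge1$, such that
  $X_r$ contains $\Sigma^r$ and is a finite union of left cosets of $D$.
\end{enumerate}
\end{Def}

As in Remark~\ref{push}, condition (T2) implies that
$\Sigma^rT_i\sq T_{i-r}$, and that any $v$ of level $i\in\Z$ has a translate
$gv$ of level $i-r$ with $g\in\Sigma^r$.

Fix a non-principal ultrafilter on $\N$ and let $M^*$ be the corresponding
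ultrapower of $M$. We regard $G$ as a subgroup of $G^*=G(M^*)$. We will use
the \emph{countable compactness} of $M^*$: a countable family of
$M^*$-definable sets with the finite intersection property has non-empty
intersection. Let $M^\sharp=(M^*)^{Sh}$.

For $i\in\Z$, let $\tU_i\le G^*$ be the ultraproduct over $n$ of the groups
$U_{2n+i}$. These groups are uniformly definable in $M^*$. By
Remark~\ref{chain}, the groups
\[
\mathcal O=\bigcup_{i\in\Z}\tU_i,\qquad \mu=\bigcap_{i\in\Z}\tU_i,\qquad
E=N_{G^*}(\mathcal O)\cap N_{G^*}(\mu)
\]
are definable in $M^\sharp$. Remark~\ref{push} shows that $H\le E$. The
\emph{tangent group} is $T=\mathcal O/\mu$, with the subgroups
$T_i=\tU_i/\mu$ and the conjugation action of $E$.

\begin{Prop}\label{tangent}
$T$ is a tangent module in $M^\sharp$, for the set $\Sigma=USU$ and a
subgroup $D$ which is definable in $M^*$.
\end{Prop}

\begin{proof}
For fixed $i$ and $m$, we have $2n+i\ge\nu(m)$ for almost all $n$. So
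$[\tU_i,\tU_i]\sq\tU_{i+m}$, and $T$ is abelian. Condition (T1) follows from
Lemma~\ref{filtration}. Condition (T2) follows from (\ref{eq-rec}), which is
an intersection over $d$ coset representatives.

Let $k$ be a Baldwin--Saxl bound for the groups $N_G(U_j)$. For each $n$,
choose $j_1,\dots,j_k\in[n,3n]$, depending on $n$, such that
\[
D_n:=\bigcap_{n\le j\le3n}N_G(U_j)=\bigcap_{a=1}^kN_G(U_{j_a}).
\]
For $1\le r\le n$, put
\[
X_{n,r}=\{g\in G: U_{j_a+r}\sq gU_{j_a}g^{-1}\sq U_{j_a-r}
\text{ for }a=1,\dots,k\}.
\]
The sets $D_n$ and $X_{n,r}$ are uniformly definable, and
$\Sigma^r\sq X_{n,r}=X_{n,r}D_n$. The coset $gD_n$ is determined by the $k$
groups $gU_{j_a}g^{-1}$. There are at most $2^{c^{2r}}$ groups between
$U_{j_a+r}$ and $U_{j_a-r}$. So $X_{n,r}$ is a union of at most
$2^{kc^{2r}}$ left cosets of $D_n$, and this bound does not depend on $n$.

Let $D$ be the ultraproduct of the $D_n$. It normalizes every $\tU_i$, so
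$D\le E$ and (T3) holds. Let $X_r$ be the intersection of $E$ with the
ultraproduct over $n$ of the $X_{n,r}$. Then (T4) holds.
\end{proof}

\section{Gaps in characteristic $p$}\label{sec:gaps}

Throughout this section we work in a strongly dependent structure. The goal
is the following statement.

\begin{Prop}\label{no-char-p}
Let $p$ be a prime. There is no tangent module $V$ such that $pV=0$ and
$V_i\ne V_{i+1}$ for all $i\in\Z$.
\end{Prop}

\begin{Rmk}
Two examples explain the shape of the proof. In both, $V=\F_p((t))$ and
$V_i=t^i\F_p[[t]]$, and $E$ acts by multiplication. If $E=\F_p((t))^\times$,
then strong dependence fails because the $p^n$-th powers form infinite
definable sets which become very thin as $n$ grows. If $E=t^{\Z}$, then it
fails because the orbits have large gaps, like the set $2^{\Z}\sq\R$
discussed in \cite[Section~4]{JY1}. Lemma~\ref{exponent} deals with the
first phenomenon, and Lemma~\ref{fixed} reduces the remaining case to the
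second.
\end{Rmk}

\subsection{The triangular configuration}

\begin{Def}\label{d-config}
A \emph{triangular configuration of size $N$} in an abelian group consists
of subsets $Y_i$, subgroups $W_i$, and elements $y_{ij}\in Y_i$, for
$1\le i,j\le N$, such that:
\begin{enumerate}
\item[(C1)] $y_{lj}\in W_i$ whenever $l>i$.
\item[(C2)] $y_{ij}-y_{ij'}\notin\Delta_i+W_i$ whenever $j\ne j'$, where
  $\Delta_i=\sum_{l<i}(Y_l-Y_l)$.
\end{enumerate}
An empty sum is understood to be $\{0\}$.
\end{Def}

\begin{Lemma}\label{config}
Fix a definable abelian group. Let $\mathcal Y_1,\mathcal Y_2,\dots$ be
families of subsets, each of them uniformly definable, and let $\mathcal W$
be a uniformly definable family of subgroups. Then for some $N$ there is no
triangular configuration of size $N$ with $Y_i\in\mathcal Y_i$ and
$W_i\in\mathcal W$ for all $i$.
\end{Lemma}

\begin{proof}
Let $\phi_i(x;z_i)$ express that
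\[
x-y\in Y_1+\dots+Y_{i-1}+W_i,
\]
where $z_i$ lists $y$ and parameters for $Y_l\in\mathcal Y_l$ $(l<i)$ and
for $W_i\in\mathcal W$. This formula does not depend on $N$.

Given a configuration of size $N$, let $b_{ij}$ be the corresponding value
of $z_i$ with $y=y_{ij}$. For $\eta:\{1,\dots,N\}\to\{1,\dots,N\}$, put
$a_\eta=\sum_ly_{l,\eta(l)}$. By (C1), $\phi_i(a_\eta;b_{i,\eta(i)})$ holds.
If $\phi_i(a_\eta;b_{ij})$ also holds, then subtraction gives
$y_{i,\eta(i)}-y_{ij}\in\Delta_i+W_i$, so $j=\eta(i)$ by (C2). If there are
configurations of every size, compactness gives an ict-pattern of infinite
depth.
\end{proof}

\subsection{The Frobenius estimate}

For the rest of Section~\ref{sec:gaps}, let $V$ be a counterexample to
Proposition~\ref{no-char-p}, with $E,\Sigma,D,X_r,c$ as in
Definition~\ref{d-tangent}. Dimensions and ranks are taken over $\F_p$. We
have $1\le\dim V_i/V_{i+1}\le c$, and so
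\[
L\le\dim V_0/V_L\le cL\qquad(L\ge0).
\]
For $g\in D$, let $\rk_L(g)$ be the rank of the linear map $g-1$ on
$V_0/V_L$. Let $k\ge1$ be a Baldwin--Saxl bound for both of the families
\[
\{u\in D:uv-v\in V_j\}\quad(v\in V,\ j\in\Z),\qquad
\{v\in V_0:gv-v\in V_j\}\quad(g\in D,\ j\in\Z).
\]
For $m\ge1$, put
\[
D(m)=\{u\in D:(u-1)V_i\sq V_{i+m}\text{ for all }i\in\Z\}.
\]
This is the intersection of the stabilizers in $D$ of the cosets
$v+V_{i+m}$, for $i\in\Z$ and $v\in V_i$. Each of these has index at most
$p^{cm}$, so
\begin{equation}\label{eq-index}
|D:D(m)|\le p^{kcm}.
\end{equation}

\begin{Lemma}\label{thin}
Let $A\le D$ be abelian, $q$ a power of $p$, $v\in V_0$, and $L\ge1$. The
set $\{a^qv:a\in A\}$ meets at most $p^{kc(L/q+1)}$ cosets of $V_L$.
\end{Lemma}

\begin{proof}
Let $m=\lceil L/q\rceil$. Suppose $a,a'\in A$ and $u=a^{-1}a'\in D(m)$.
Since $A$ is abelian and $pV=0$,
\[
(a')^qv-a^qv=a^q(u^q-1)v=a^q(u-1)^qv\in V_{qm}\sq V_L.
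\]
Now apply (\ref{eq-index}).
\end{proof}

\begin{Lemma}\label{exponent}
For every $\delta>0$ there is $m\ge1$ such that, for all sufficiently large
$L$, every $g\in D$ satisfies $\rk_L(g^m)\le\delta L$.
\end{Lemma}

\begin{proof}
Suppose this fails for $\delta$. Choose powers $q_1,q_2,\dots$ of $p$ with
$\sum_ikc/q_i\le\delta/4$. Let $\mathcal Y_i$ be the uniformly definable
family of sets
\[
Y_i(g,v)=\{a^{q_i}v:a\in Z(C_D(g))\},\qquad g\in D,\ v\in V_0,
\]
and let $\mathcal W=\{V_j:j\in\Z\}$. We contradict Lemma~\ref{config} by
building a configuration of any given size $N$.

We choose integers $0=L_0<L_1<\dots<L_N$, elements $g_i\in D$, and vectors
$v_i\in V_{L_{i-1}}$, and we put
\[
Y_i=Y_i(g_i,v_i),\qquad W_i=V_{L_i},\qquad y_{ij}=g_i^{jq_i}v_i.
\]
Condition (C1) is then automatic.

Suppose the choices have been made for all $l<i$. By assumption, we can find
$L_i>L_{i-1}$ and $g_i\in D$ with
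\[
\rk_{L_i}\bigl(g_i^{N!\,q_i}\bigr)>\delta L_i,\qquad
\delta L_i/2>cL_{i-1}+2kcN+2\log_pN.
\]
By Lemma~\ref{thin} and the choice of the $q_l$, the image of $\Delta_i$ in
$V_0/V_{L_i}$ has at most $p^{\delta L_i/2+2kcN}$ elements.

For distinct $j,j'\in\{1,\dots,N\}$, the operator
$\theta=g_i^{jq_i}-g_i^{j'q_i}$ divides $g_i^{N!\,q_i}-1$ in the commutative
ring $\F_p[g_i^{\pm1}]$. So $\theta$ has rank more than $\delta L_i$ on
$V_0/V_{L_i}$, and rank more than $\delta L_i-cL_{i-1}$ on
$V_{L_{i-1}}/V_{L_i}$. The proportion of $v\in V_{L_{i-1}}/V_{L_i}$ for which
$\theta v$ lies in the image of $\Delta_i$ is therefore at most
\[
p^{\delta L_i/2+2kcN}\cdot p^{-\delta L_i+cL_{i-1}}<N^{-2}.
\]
There are fewer than $N^2$ pairs $(j,j')$, so some $v_i\in V_{L_{i-1}}$
satisfies (C2) for all of them.
\end{proof}

\subsection{Fixed vectors}

\begin{Fact}[Zelmanov \cite{Zelmanov}]\label{rbp}
For every prime $p$ and all $k,m\ge1$, there is $B$ such that every finite
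$p$-group with $k$ generators and exponent dividing $m$ has order at most
$B$.
\end{Fact}

\begin{Lemma}\label{fixed}
The dimension of the space of vectors in $V_0/V_L$ fixed by $D(1)$ tends to
infinity with $L$.
\end{Lemma}

\begin{proof}
Take $m$ as in Lemma~\ref{exponent} for $\delta=1/(2k)$, and let $L$ be
large. Let $W\sq V_0/V_L$ be the common fixed space of all the elements
$g^m$, for $g\in D$. By the choice of $k$, it is an intersection of $k$
subspaces of codimension at most $\delta L$. So $\dim W\ge L/2$. The space
$W$ is $D$-invariant, and $D$ acts on it with exponent dividing $m$.

Again by the choice of $k$, there are $u_1,\dots,u_k\in D(1)$ whose common
fixed space in $V_0/V_L$ is the fixed space of $D(1)$. The group $D(1)$ acts
unipotently on $V_0/V_L$. So $u_1,\dots,u_k$ generate a $p$-subgroup $P$ of
$\GL(W)$. By Fact~\ref{rbp}, $|P|\le B$ for some $B$ independent of $L$.

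The ring $\F_p[P]$ is local. By Nakayama's lemma, the dual module of $W$ is
generated by $\dim W^P$ elements, where $W^P$ is the fixed space of $P$.
Hence
\[
\dim W^P\ge\dim W/|P|\ge L/(2B),
\]
and $W^P$ is fixed by $D(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{no-char-p}]
The sets
\[
Y(N,L,v)=\{gv:g\in X_N,\ gV_L\sq V_{L-N}\}
\]
form a uniformly definable family, as $N$, $L$ and $v$ vary. We build
triangular configurations of every size $N$ from these sets and the groups
$V_j$, contradicting Lemma~\ref{config}.

Fix $N$. By (T4) and (\ref{eq-index}), $X_N$ is a union of finitely many
left cosets of $D(1)$, say $t$ of them. Let $L$ be large. Call $v\in V_0$
\emph{good} if its image in $V_0/V_L$ is fixed by $D(1)$ and
$\ell(v)\le L-N$. A good vector $v$ has two properties.
\begin{enumerate}
\item[(a)] $Y(N,L,v)$ meets at most $t$ cosets of $V_{L-N}$. Indeed, if
  $gV_L\sq V_{L-N}$ and $u\in D(1)$, then $guv-gv\in gV_L\sq V_{L-N}$.
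\item[(b)] $Y(N,L,v)$ contains an element of level $\ell(v)-j$ for each
  $j=1,\dots,N$. This follows from (T2), because
  $\Sigma^j\sq\Sigma^N\sq X_N$ and $\Sigma^NV_L\sq V_{L-N}$.
\end{enumerate}
Let $\Lambda$ be the set of levels of good vectors. The non-zero elements of
an $f$-dimensional subspace of $V_0/V_L$ have at least $f/c$ different
levels. So by Lemma~\ref{fixed}, we can take $L$ large enough that
\[
|\Lambda|>N(N+Nt^{2N}+1).
\]

We recursively choose good vectors $v_1,\dots,v_N$, of levels
$\ell_1,\dots,\ell_N$, and put $Y_i=Y(N,L,v_i)$ and $W_i=V_{\ell_i}$. Let
$\ell_i$ be the least element of $\Lambda$ such that
\begin{itemize}
\item $\ell_i\ge\ell_{i-1}+N$, if $i>1$;
\item no element of $\Delta_i$ has level in $[\ell_i-N,\ell_i-1]$.
\end{itemize}
By (a), $\Delta_i$ meets at most $t^{2N}$ cosets of $V_{L-N}$. So its
elements have at most $t^{2N}$ different levels below $L-N$, and each such
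level excludes at most $N$ values of $\ell_i$. Thus each step skips at most
$N+Nt^{2N}$ elements of $\Lambda$, and the recursion can be completed.

By (b), choose $y_{ij}\in Y_i$ of level $\ell_i-j$. If $l>i$, then
$\ell_l-j\ge\ell_i$, which gives (C1). If $j\ne j'$, then $y_{ij}-y_{ij'}$
has level in $[\ell_i-N,\ell_i-1]$. So does every element congruent to it
modulo $V_{\ell_i}$, and no such element lies in $\Delta_i$. This gives
(C2).
\end{proof}

\section{Lie groups and fields}\label{sec:lie}

We return to the notation of Section~\ref{sec:comm}, with $M$ strongly
dependent. By Fact~\ref{shelah}, the results of Section~\ref{sec:gaps} apply
in $M^\sharp$.

\subsection{The Lie structure}

\begin{Lemma}\label{powers}
For each prime $p$ there are $b,n_0\in\N$ such that
$\ell(x^p)\le\ell(x)+b$ for all $x\in U_{n_0}$.
\end{Lemma}

\begin{proof}
Suppose not. Then for any $n$ and $b$, there is $x$ of some finite level
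$n'\ge n$ with $x^p\in U_{n'+b}$. By Remark~\ref{push}, some conjugate $x'$
of $x$ has level exactly $n$ and satisfies $(x')^p\in U_{n+b}$.

Let $V=\{v\in T:pv=0\}$ and $V_i=V\cap T_i$. Then $V$ is a tangent module,
with the same $E,\Sigma,D,X_r$ as $T$. Fix $i\in\Z$. For all large $n$,
choose $x_n\in U$ of level $2n+i$ with $x_n^p\in U_{3n}$. The sequence
$(x_n)$ defines an element of $\tU_i\setminus\tU_{i+1}$ whose $p$-th power
lies in $\mu$. So $V_i\ne V_{i+1}$ for every $i$, contradicting
Proposition~\ref{no-char-p}.
\end{proof}

From now on, fix $b$ and $n_0$ that work for all primes $p\le c$.

\begin{Fact}[{\cite[Chapter~8]{DDMS}}]\label{lazard}
A pro-$p$ group is a Lie group over $\Q_p$ if and only if there is $r$ such
that each of its closed subgroups is topologically generated by $r$
elements.
\end{Fact}

\begin{Prop}\label{lie}
$\hU$ is a $\pi$-adic Lie group for some finite set of primes $\pi$.
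\end{Prop}

\begin{proof}
Let $\hU_n$ be the kernel of $\hU\to U/U_n$. Lemmas~\ref{filtration}(2,3)
and~\ref{powers} hold for the chain $(\hU_n)$, by continuity. Let
$Q=\hU_a$, where $a=\max(n_0,\nu(b+1))$, so that
\begin{equation}\label{eq-central}
[Q,\hU_n]\sq\hU_{n+b+1}\quad\text{for all }n.
\end{equation}
The finite groups $Q/\hU_n$, for $n\ge a$, are nilpotent, and their orders
are divisible only by primes $\le c$. So $Q=\prod_{p\le c}P_p$ with $P_p$ a
pro-$p$ group.

Fix $p\le c$ and a closed subgroup $R\le P_p$, and put $R_j=R\cap\hU_j$.
Suppose $x,z\in R$ and $\ell(z)=n<j$. By (\ref{eq-central}), $z$ is central
in $Q/\hU_{n+b+1}$, so
\[
(xz)^p\equiv x^pz^p\not\equiv x^p\pmod{\hU_{n+b+1}},
\]
where the last step uses Lemma~\ref{powers}. Thus elements of $R$ which
differ modulo $R_j$ have $p$-th powers which differ modulo $R_{j+b}$. The
number of $p$-th powers in the finite $p$-group $R/R_{j+b}$ is therefore at
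least
\[
|R/R_j|\ge c^{-b}|R/R_{j+b}|.
\]
These powers lie in the Frattini subgroup, which must have index at most
$c^b$. So $R/R_{j+b}$ is generated by at most $b\log_pc$ elements for every
$j$, and the same bound holds topologically for $R$.

By Fact~\ref{lazard}, each $P_p$ is a Lie group over $\Q_p$. Let $\pi$ be
the set of $p\le c$ for which $P_p$ is infinite. Then $\prod_{p\in\pi}P_p$
is open in $\hU$.
\end{proof}

\subsection{A contracting element}

For the rest of Section~\ref{sec:lie}, assume $\pi\ne\emptyset$ and fix
$p\in\pi$. Give $T$ the group topology in which the $T_i$ form a basis of
neighborhoods of $0$.

\begin{Lemma}\label{linear}
$T$ is an open subgroup of $T\otimes\Q\cong\prod_{q\le c}\Q_q^{e_q}$, where
$q$ ranges over primes, the $e_q$ are finite, and $e_p>0$. The action of $E$
on $T$ induces a linear representation $\rho:E\to\GL_{e_p}(\Q_p)$ on the
factor $\Q_p^{e_p}$.
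\end{Lemma}

\begin{proof}
By countable compactness, $T_i\to\varprojlim_jT_i/T_j$ is surjective. So
each $T_i$ is profinite. Multiplication by a prime $q>c$ preserves levels in
$T$. Multiplication by a prime $q\le c$ raises them by at most $b$, by
Lemma~\ref{powers}. So $T$ is torsion-free.

For $q\le c$ and $j\ge b$, the kernel of multiplication by $q$ on $T_0/T_j$
lies in $T_{j-b}/T_j$. The kernel and cokernel have the same size, so
$|T_0:qT_0|\le c^b$. It follows that $T_0\cong\prod_{q\le c}\Z_q^{e_q}$ with
each $e_q$ finite. As $T/T_0$ is torsion, $T$ is an open subgroup of
$T_0\otimes\Q=T\otimes\Q$.

The prime $p$ divides $|U_n:U_{n+1}|$ for infinitely many $n$, and hence for
all $n$ by Lemma~\ref{filtration}(4). So $p$ divides $|T_0:T_1|$, and
$e_p>0$.

If $g\in E$, then $g\tU_0g^{-1}$ is an $M^*$-definable subset of
$\mathcal O$. By countable compactness it lies in some $\tU_{-r}$, so
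$gT_0\sq T_{-r}$. The groups $nT_0$, for $n\ge1$, form a basis of
neighborhoods of $0$, so $g$ acts continuously on $T\otimes\Q$. A continuous
automorphism of this group preserves $\Q_p^{e_p}$ and is $\Q_p$-linear on
it.
\end{proof}

The next fact is a standard tool for compactly generated $p$-adic Lie
groups; compare \cite{GW}.

\begin{Fact}[Parreau \cite{Parreau}]\label{parreau}
Let $\Gamma\le\GL_n(\Q_p)$ be generated by a bounded subset. If every
element of $\Gamma$ lies in a bounded subgroup, then $\Gamma$ is bounded.
\end{Fact}

\begin{Lemma}\label{contracting}
The set $\rho(\Sigma)$ is bounded, and there is $g\in H$ such that $\rho(g)$
has an eigenvalue of absolute value less than $1$.
\end{Lemma}

\begin{proof}
The first statement holds because $\Sigma=\Sigma^{-1}$ and
$\Sigma T_0\sq T_{-1}$. If $\rho(H)$ were bounded, it would preserve a
$\Z_p$-lattice in $\Q_p^{e_p}$. After scaling, this lattice would lie in
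$T_0$, and hence in $\bigcap_{h\in H}hT_0$. But that intersection is $0$ by
(T1) and (T2). So $\rho(H)$ is unbounded.

By Fact~\ref{parreau}, there is $g\in H$ such that $\rho(g)$ generates an
unbounded group. Then some eigenvalue of $\rho(g)$ has absolute value
different from $1$. Replace $g$ with $g^{-1}$ if necessary.
\end{proof}

\subsection{The field}

\begin{Prop}\label{field}
Some finite extension of $\Q_p$ is interpretable in $M^\sharp$.
\end{Prop}

\begin{proof}
Take $g$ as in Lemma~\ref{contracting}, and put
\[
A=Z(C_{G^*}(g))\cap E,\qquad A_0=Z(C_{G^*}(g))\cap D.
\]
The abelian group $A$ contains $g$ and is definable in $M^\sharp$. Its
subgroup $A_0$ is definable in $M^*$.

The vectors $x\in\Q_p^{e_p}$ with $g^nx\to0$ as $n\to+\infty$ form a
non-zero $A$-invariant subspace. This subspace lies in $T$, because $T$ is
open and $g$-invariant. Choose a minimal non-zero $A$-invariant subspace
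inside it, and a non-zero vector $v$ in that subspace. By minimality, the
commutative $\Q_p$-algebra of operators generated by $A$ on this subspace is
a field $F$, finite over $\Q_p$, and the subspace is $Fv$. The action of $A$
on $Fv$ is given by a homomorphism $\chi:A\to F^\times$. The set $\chi(A)$
spans $F$ over $\Q_p$, and $|\chi(g)|<1$.

\begin{Claim1}
$\chi(A_0)$ is infinite.
\end{Claim1}

\begin{claimproof}
Suppose not. By (T4), $A\cap X_r$ is a finite union of cosets of $A_0$. So
the uniformly definable sets $(A\cap X_r)w$, for $r\ge1$ and $w\in Fv$, are
all finite.

Given $N$, choose $r$ with $g,g^2,\dots,g^N\in X_r$. We recursively choose
$w_i\in Fv\setminus\{0\}$ and integers $0=m_0<m_1<\dots<m_N$, and put
\[
Y_i=(A\cap X_r)w_i,\qquad W_i=T_{m_i},\qquad y_{ij}=g^jw_i.
\]
At stage $i$, the set $\Delta_i$ is finite. For any non-zero $w_i$, the
differences $y_{ij}-y_{ij'}$ with $j\ne j'$ are non-zero, since
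$|\chi(g)|<1$. Take $w_i$ so close to $0$ that every $y_{ij}$ lies in
$T_{m_{i-1}}$ and none of these differences lies in $\Delta_i$. Then take
$m_i$ so large that none of them lies in $\Delta_i+T_{m_i}$. This gives
triangular configurations of every size, contradicting Lemma~\ref{config}.
\end{claimproof}

\begin{Claim2}
$\chi(A_0)$ is compact.
\end{Claim2}

\begin{claimproof}
Take $i$ with $v\in T_i$ and lift $v$ to $\tilde v\in\tU_i$. The orbit
$A_0v$ is the image of the $M^*$-definable set
$\{a\tilde va^{-1}:a\in A_0\}\sq\tU_i$. By countable compactness, this image
is closed in the compact group $T_i$. The map $\lambda\mapsto\lambda v$ is a
homeomorphism from $F$ to $Fv$ which sends $\chi(A_0)$ to $A_0v$.
\end{claimproof}

By the two claims, $\chi(A_0)$ has non-trivial elements arbitrarily close to
$1$, and it contains $\exp(\Z_p\alpha)$ for some small non-zero
$\alpha\in F$. Choose a $\Q_p$-basis $\beta_1,\dots,\beta_f$ of $F$ inside
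$\chi(A)$. The map
\[
\Z_p^f\to F,\qquad
(t_1,\dots,t_f)\mapsto\sum_{j=1}^f\beta_j\bigl(\exp(t_j\alpha)-1\bigr)
\]
has invertible derivative at $0$, so its image is a neighborhood of $0$.
Hence the set
\[
\Bigl\{\sum_{j=1}^f\bigl(\chi(a_j)-\chi(a_j')\bigr):a_j,a_j'\in A\Bigr\}
\]
contains a neighborhood of $0$. This set is closed under multiplication by
$\chi(g)^{-1}$, so it is all of $F$.

Therefore $Fv$ is the definable set of all sums $\sum_{j=1}^f(a_jv-a_j'v)$
with $a_j,a_j'\in A$. If $\lambda v$ is written as such a sum and $y\in Fv$,
then $\lambda y=\sum_{j=1}^f(a_jy-a_j'y)$. So the operation
$(\lambda v,\lambda'v)\mapsto\lambda\lambda'v$ is definable. Together with
addition, it makes $Fv$ a field isomorphic to $F$.
\end{proof}

\section{Proof of main theorems}\label{sec:main}

Theorem~\ref{third-main} is the combination of Propositions~\ref{lie}
and~\ref{field}. To apply it to locally compact groups, we need a definable
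compact open subgroup.

\begin{Lemma}\label{cos}
Let $G$ be a totally disconnected locally compact group and let $X$ be a
compact neighborhood of $1$. Then some compact open subgroup of $G$ is
definable in $(G,\cdot,X)$.
\end{Lemma}

\begin{proof}
Let $X^\circ$ be the interior of $X$, and put
\[
C=\bigcap_{x\in X^\circ}x^{-1}X=\{g\in G:X^\circ g\sq X\}
=\{g\in G:X^\circ g\sq X^\circ\}.
\]
This is a compact submonoid of $G$, and hence a subgroup. By van Dantzig's
theorem, $G$ has a compact open subgroup $U'$. It has only finitely many
$C$-conjugates, and their intersection $U''$ is open and normalized by $C$.
So $U=CU''$ is a compact open subgroup containing $C$.

By compactness, there are $x_1,\dots,x_n\in X^\circ$ such that
$Y=\bigcap_ix_i^{-1}X$ is contained in $U$. The set $Y$ is a definable
neighborhood of $1$, and $U$ is a finite union of translates of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first-main}]
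Take a definable compact open subgroup $U$, by Lemma~\ref{cos}. Every
element of $G$ commensurates $U$. Since $G$ is compactly generated, it is
generated by $U$ and a finite set, so we may take $H=G$ in
Section~\ref{sec:comm}. Then $K=\bigcap_nU_n$ is the intersection of all
conjugates of $U$, a compact normal subgroup of $G$. The $U_n$ are open and
$U$ is compact, so $U/K\cong\hU$ as topological groups. Now apply
Proposition~\ref{lie}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ps-main}]
Keep the notation of the previous proof. If $K$ is not open, then $\hU$ is
infinite, so $\pi\ne\emptyset$. Take $g$ as in Lemma~\ref{contracting}.
Every compact subset of $G$ lies in some $\Sigma^r$, and so has bounded
image under $\rho$. Hence $\langle g\rangle$ is not contained in a compact
set. The closed definable abelian subgroup $Z(C_G(g))$ contains
$\langle g\rangle$, so it is not compact.
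\end{proof}

For simple groups we use one more result.

\begin{Fact}[{Caprace--Stulemeijer \cite[Corollary~1.3]{CS}}]\label{cs}
Let $G$ be a non-discrete, compactly generated, topologically simple,
totally disconnected, locally compact group. Suppose that a compact open
subgroup of $G$ has a continuous faithful finite-dimensional representation
over $\Q_p$. Then $G\cong\mathbf G(F)/Z(\mathbf G(F))$, where $F$ is a
finite extension of $\Q_p$ and $\mathbf G$ is an absolutely simple, simply
connected, isotropic algebraic group over $F$.
\end{Fact}

\begin{proof}[Proof of Theorem~\ref{second-main}]
(2)$\Rightarrow$(1) is immediate.

(1)$\Rightarrow$(3): The identity component of $G$ is closed and normal, so
$G$ is connected or totally disconnected.

Suppose $G$ is connected. By the Gleason--Yamabe theorem \cite{MZ}, there
are arbitrarily small compact normal subgroups with Lie quotient, so $G$ is
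a Lie group. Topological simplicity forces its center to be trivial and its
Lie algebra to be simple.

Suppose $G$ is totally disconnected, and take $U$ and $K$ as in the proof of
Theorem~\ref{first-main}. An infinite profinite group is not topologically
simple, so $G$ is not compact and $K=1$. As $G$ is not discrete,
$\hU\cong U$ is infinite. Fix $p\in\pi$ and restrict the representation
$\rho$ of Lemma~\ref{linear} to $G$. By Lemma~\ref{filtration}(3), the open
subgroup $U_{\nu(m)}$ acts trivially on $T_0/T_m$ for every $m$, so this
restriction is continuous. It is non-trivial by Lemma~\ref{contracting}, and
therefore faithful. Fact~\ref{cs} now applies.

(3)$\Rightarrow$(2): In the real case, $G$ is the identity component of the
automorphism group of its Lie algebra. So $G$ is semialgebraic and has a
compact semialgebraic neighborhood of $1$. In the $p$-adic case, embed
$\mathbf G$ in some $\GL_n$ and let $X$ be the image in $G$ of
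$\mathbf G(F)\cap\GL_n(\mathcal O_F)$. Then $(G,\cdot,X)$ is interpretable
in $\Q_p$. The fields $\R$ and $\Q_p$ have dp-rank $1$ \cite{DGL}, so in both
cases $(G,\cdot,X)$ has finite dp-rank.
\end{proof}

\begin{Rmk}
The proof of Proposition~\ref{no-char-p} makes essential use of strong
dependence. We do not know whether NIP is enough in
Theorem~\ref{second-main}, or whether the predicate $X$ can be dropped from
that theorem.
\end{Rmk}

\begin{thebibliography}{99}

\bibitem{BS} J.~T. Baldwin and J.~Saxl.
Logical stability in group theory.
\emph{J. Austral. Math. Soc. Ser. A} 21 (1976), 267--276.

\bibitem{CRW} P.-E. Caprace, C.~D. Reid, and G.~A. Willis.
Locally normal subgroups of totally disconnected groups. Part II: Compactly
generated simple groups.
\emph{Forum Math. Sigma} 5 (2017). arXiv:1401.3142.

\bibitem{CS} P.-E. Caprace and T.~Stulemeijer.
Totally disconnected locally compact groups with a linear open subgroup.
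\emph{Int. Math. Res. Not.} (2015). arXiv:1409.8184.

\bibitem{CKS} A.~Chernikov, I.~Kaplan, and P.~Simon.
Groups and fields with NTP$_2$.
\emph{Proc. Amer. Math. Soc.} 143 (2015), 395--406.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann, and D.~Segal.
\emph{Analytic Pro-$p$ Groups}. Second edition,
Cambridge University Press, 1999.

\bibitem{DGL} A.~Dolich, J.~Goodrick, and D.~Lippel.
Dp-minimality: basic facts and examples.
\emph{Notre Dame J. Form. Log.} 52 (2011), 267--288.

\bibitem{GHM} J.~Gismatullin, I.~Halupczok, and D.~Macpherson.
On simple groups definable in some valued fields.
arXiv:2601.08423.

\bibitem{GW} H.~Gl\"ockner and G.~A. Willis.
Uniscalar $p$-adic Lie groups.
\emph{Forum Math.} 13 (2001), 413--421.

\bibitem{Hirschfeld} J.~Hirschfeld.
The nonstandard treatment of Hilbert's fifth problem.
\emph{Trans. Amer. Math. Soc.} 321 (1990), 379--400.

\bibitem{JY1} W.~Johnson and N.~Yao.
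On non-compact $p$-adic definable groups.
\emph{J. Symb. Log.} 87 (2022). arXiv:2103.12427.

\bibitem{JY2} W.~Johnson and N.~Yao.
One-dimensional subgroups and connected components in non-abelian $p$-adic
definable groups.
arXiv:2308.01527.

\bibitem{MT} D.~Macpherson and K.~Tent.
Profinite groups with NIP theory and $p$-adic analytic groups.
arXiv:1603.02179.

\bibitem{MZ} D.~Montgomery and L.~Zippin.
\emph{Topological Transformation Groups}. Interscience, 1955.

\bibitem{Parreau} A.~Parreau.
Sous-groupes elliptiques de groupes lin\'eaires sur un corps valu\'e.
\emph{J. Lie Theory} 13 (2003), 271--278.

\bibitem{PPS} Y.~Peterzil, A.~Pillay, and S.~Starchenko.
Definably simple groups in o-minimal structures.
\emph{Trans. Amer. Math. Soc.} 352 (2000), 4397--4419.

\bibitem{PS} Y.~Peterzil and C.~Steinhorn.
Definable compactness and definable subgroups of o-minimal groups.
\emph{J. London Math. Soc.} 59 (1999), 769--786.

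\bibitem{Pillay} A.~Pillay.
On fields definable in $\Q_p$.
\emph{Arch. Math. Logic} 29 (1989), 1--7.

\bibitem{PYZ} A.~Pillay, N.~Yao, and Z.~Zhang.
On groups definable in $p$-adically closed fields.
arXiv:2601.20565.

\bibitem{Shelah} S.~Shelah.
Strongly dependent theories.
\emph{Israel J. Math.} 204 (2014), 1--83.

\bibitem{Simon} P.~Simon.
\emph{A Guide to NIP Theories}. Lecture Notes in Logic 44,
Cambridge University Press, 2015.

\bibitem{Zelmanov} E.~I. Zelmanov.
Solution of the restricted Burnside problem for groups of odd exponent.
\emph{Math. USSR-Izv.} 36 (1991), 41--60.
Solution of the restricted Burnside problem for $2$-groups.
\emph{Math. USSR-Sb.} 72 (1992), 543--565.

\end{thebibliography}

\end{document}
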